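# An Optimistic Minibatch Meta-Policy with Polylogarithmic Regret for Inventory Networks without Myopic Optimal Policy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logarithmic regret under censored demand is known for inventory systems whose optimal policy is myopic. With lost sales and a positive lead time, the optimal policy has no simple form, and the known regret bounds are of order $\sqrt T$, usually relative to a class of heuristics. We show that fast learning does not require myopic optimality.

We consider lost-sales stores with independent demands, fed by a general convex supply system. If the demand densities are bounded above and below, our meta-policy uses sales data alone and has regret $\mathcal O(\log^3T)$ against the best of all dynamic policies. Without the lower bound on the densities, the same policy has regret $\widetilde{\mathcal O}(\sqrt T)$. The result covers the classical lost-sales model for every lead time. It also covers serial and distribution systems with lead times, with constants polynomial in the lead time and the number of stores. When deliveries can be refused at a cost, it further covers capacities, multiple suppliers and random lead times.

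## 1. Introduction

A store that runs out of stock records its sales but not its demand. Its orders therefore determine both what it pays and what it learns. The price of learning in this way is the *regret*: the excess cost over $T$ periods relative to a firm that knows the demand distribution.

The theory is most complete when the optimal policy is myopic, so that the firm only has to find one target stock vector. Lyu, Xie, Yuan and Zhou (2024) treat a broad class of such systems with a single minibatch gradient method. They obtain regret $\mathcal O(\sqrt T)$ for convex costs and $\mathcal O(\log T)$ for strongly convex costs. Strong convexity comes from a positive lower bound on the demand density.

A lead time removes this structure. With lost sales, the optimal order depends on the whole pipeline (Karlin and Scarf 1958), and the object to be learned is a function of many variables. Lyu et al. name positive and random lead times as a direction for future work. They also single out multi-echelon lost-sales systems with lead times, for which they know of no suitable benchmark policy. This paper shows that the optimal policy itself can serve as the benchmark, at almost the rate of the myopic case.

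### 1.1. Our Contributions

**The main result.** Theorem 2 gives regret $\mathcal O(\log^3T)$ against the unrestricted optimal policy under the density conditions of Lyu et al. Regret $\Omega(\log T)$ is unavoidable already for one store with zero lead time (Besbes and Muharremoglu 2013), so only the power of the logarithm can be improved. To our knowledge, no $o(\sqrt T)$ bound was known for the lost-sales model with positive lead time, even against base-stock policies.

**Table 1.** Regret with censored demand. Only the logarithmic bounds use a lower bound on the density.

| Work | System | Benchmark | Regret |
|---|---|---|---|
| Lyu et al. (2024) | Myopic, zero lead time | Optimal | $\mathcal O(\sqrt T)$, $\mathcal O(\log T)$ |
| Agrawal and Jia (2022) | One store, lead time $L$ | Base-stock | $\widetilde{\mathcal O}(L\sqrt T)$ |
| Chen et al. (2024) | One store, $L=\Omega(\log T)$ | Optimal | $\widetilde{\mathcal O}(L+\sqrt T)$ |
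| Wan et al. (2024) | $K$ episodes, discrete demand | Optimal | $\widetilde{\mathcal O}(\sqrt K)$ |
| Han et al. (2026) | $K$ episodes, one store, $L=0$ | Optimal | $\widetilde{\mathcal O}(\sqrt K)$ |
| This paper | Networks, any lead times | Optimal | $\widetilde{\mathcal O}(\sqrt T)$, $\mathcal O(\log^3T)$ |

**The meta-policy and its analysis.** The policy works in minibatches. In each one it follows the optimal policy for the stochastically largest demand distribution that the data allow. The analysis answers two questions.

1. *Why is the loss quadratic in the estimation error?* The network cost is not strongly convex, and two optimal policies can differ greatly upstream. However, estimation errors affect the comparison only through the marginal values of stock at the stores. These are determined by the stores' stockout times, and any two near-optimal policies have almost the same stockout times.

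2. *Why does the policy collect enough data?* Sales reveal demand only up to the current stock. A policy whose stock crept slowly upward would keep entering unexplored levels. We prove that an optimal policy visits each range of levels at a steady rate, and that the learner inherits this property up to an error bounded by its own regret. No mixing assumption is needed.

**Applications.** Application I covers lost-sales distribution trees with lead times. These include the classical single-store model, serial systems and one-warehouse multi-store systems. Application II covers capacitated networks in which deliveries can be refused. There the bound is linear in the lead time and free of the dimension of the upstream state.

### 1.2. Related Works

**Myopic systems.** Gradient methods go back to Huh and Rusmevichientong (2009) and Shi et al. (2016). Pineci and Xu (2026) obtain polylogarithmic regret for strongly convex losses on general capacity sets. These works compete with a target stock vector under instantaneous replenishment.

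**Systems with lead times.** Huh et al. (2009), Zhang et al. (2020) and Agrawal and Jia (2022) learn the best base-stock policy. Chen et al. (2024) learn a constant order, which is nearly optimal for long lead times. Chen, Lyu, Yuan and Zhou compete with constant orders under random lead times. Zhang et al. (2022) study a two-echelon model with a base-stock benchmark.

**Learning the optimal policy.** Wan et al. (2024) give square-root bounds for episodic problems with finitely supported exogenous noise. The closest algorithm to ours is DP-LCB of Han et al. (2026). It also lowers the estimated distribution function and solves a dynamic program, and it is also analyzed through marginal values. Its analysis relies on base-stock levels that decrease toward the optimum, a structure that networks lack. Duan and Wainwright (2024) derive fast rates in reinforcement learning from assumed curvature and stability conditions.

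**Borrowed tools.** Convexity under lost sales is due to Janakiraman and Roundy (2004) and Zipkin (2008). The use of value differences follows Agrawal and Jia (2022). Infrequent updates follow Jaksch et al. (2010) and Lyu et al. (2024). Lemma 3 is a turnpike property in the sense of McKenzie (1976).

### 1.3. Notations

Vector operations are coordinatewise, $e_i$ is a unit vector, and $\mathbb I$ is an indicator. We write $\partial_i$ for the derivative with respect to the stock of store $i$. The letter $C$ denotes an absolute constant whose value may change.

### 1.4. Organization

Sections 2 and 3 describe the model and the policy, and Section 4 states the regret bounds. Sections 5 and 6 give the applications, and Section 7 concludes. All proofs are in the supplementary materials.

## 2. A General Framework for Inventory Networks

A firm operates $n$ stores for $T\ge2$ periods. Everything upstream of the stores, including pipelines, forms the *supply system*. Its state $z$ and action $a$ form a pair $\zeta=(z,a)$ in a polytope $\mathcal K$. Let $\mathcal Z$ be the projection of $\mathcal K$ on the first component. The full state is $s=(x,z)$, where $x$ lists the store stocks.

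**Sequence of events.** Period $t$ has four steps.

1. The firm sees $s_t$, picks $a_t$ with $\zeta_t\in\mathcal K$, and pays $c(\zeta_t)\ge0$. The function $c$ is continuous and convex.
2. The stores receive $q(\zeta_t)\ge0$, where $q$ is affine. Their stock becomes $y_t=x_t+q(\zeta_t)$.
3. Demand $D_t$ occurs, and the firm sees only $\min(y_t,D_t)$. The leftover is $x_{t+1}=(y_t-D_t)^+$, and the firm pays $h^\top x_{t+1}+b^\top(D_t-y_t)^+$, with $h>0$ and $b\ge0$.
4. The supply state moves to $z_{t+1}=\Phi(\zeta_t,\omega_t)\in\mathcal Z$. The map $\Phi$ is affine in $\zeta$. The shocks $\omega_t$ are i.i.d., have a known law, and are independent of demand.

After period $T$, each unit left at a store is charged $r\ge0$. We choose the unit of cost so that $\min_ih_i=1$.

**Assumption 1.** Demands are independent across stores and periods. The demand of store $i$ has an unknown distribution function $F_i$ on $[0,1]$, with density at most a known constant $\beta$.

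**Assumption 2.** Each of these densities is at least $\alpha>0$ on $[0,1]$.

Note that $\alpha\le1\le\beta$. The firm need not know $\alpha$. Let $\mathcal P$ be the set of all $G=(G_1,\dots,G_n)$ that satisfy Assumption 1.

The regret $\mathcal R(T)$ is the firm's expected total cost minus the least expected total cost of any nonanticipative policy that knows $F$ and sees uncensored demand. From now on we subtract $b^\top D_t$ from the cost of period $t$, which does not change the regret.

**The dynamic program.** For $G\in\mathcal P$, set $V^G_{T+1}(x,z)=r\sum_ix_i$ and

$$
\begin{aligned}
Q^G_t(y,\zeta)&=c(\zeta)-b^\top y+\mathbb E_G\big[(h+b)^\top x'+V^G_{t+1}(x',z')\big],\\
V^G_t(x,z)&=\min_{a:\,(z,a)\in\mathcal K}Q^G_t\big(x+q(z,a),(z,a)\big),
\end{aligned}\tag{1}
$$

where $x'=(y-D)^+$ and $z'=\Phi(\zeta,\omega)$. We define these functions for all $x,y\in\mathbb R^n$. Lemma 2 shows that $V_t^G$ is differentiable in $x$. Put

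$$\lambda^G_{i,t}(s)=b_i+\partial_iV^G_t(s).$$

**Assumption 3 (Stability).** There are constants $H,M\ge1$ and a convex set $\mathcal S\subset\mathbb R^n_+\times\mathcal Z$ that contains $s_1$ and is closed under lowering store stocks. Call an action at $s\in\mathcal S$ *safe* if the next state lies in $\mathcal S$ for all $D\in[0,1]^n$ and all $\omega$. For every $G\in\mathcal P$:

1. Some optimal Markov policy $\pi^G$ of (1) takes only safe actions on $\mathcal S$.
2. For all $s,s'\in\mathcal S$, all $i$ and all $t\le T+1$, we have $|V^G_t(s)-V^G_t(s')|\le H$ and $h_i+\lambda^G_{i,t}(s)\le M$.

Sections 5 and 6 derive Assumption 3 from model primitives, with $H$ and $M$ independent of $T$.

## 3. An Optimistic Minibatch Meta-Policy

Let $Y_{i,t}=\min(y_{i,t},1)$ and $\iota=2\ln(4n\beta T)$. If $Y_{i,t}\ge u$, the sales of period $t$ reveal whether $D_{i,t}<u$. At any time, let $N_i(u)$ be the number of past periods with $Y_{i,t}\ge u$. Let $\widehat F_i(u)$ be the fraction of those periods with $D_{i,t}<u$. Put $\rho_i(u)=\sqrt{\iota/N_i(u)}$, which is infinite if $N_i(u)=0$.

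**The optimistic model and its width.** Let $\mathcal U$ be the grid on $[0,1]$ with mesh $1/\lceil\beta T\rceil$. For $y\in[0,1]$ define

$$
G_i(y)=\min\Big\{\beta y,\ \max\Big\{0,\ 1-\beta(1-y),\ \max_{u\in\mathcal U:\,N_i(u)>0}\big[\widehat F_i(u)-\rho_i(u)-\beta(u-y)^+\big]\Big\}\Big\},\tag{2}
$$

$$
w_i(y)=\min\Big\{1,\ \inf_{u\in[0,1]}\big[3\rho_i(u)+\beta(y-u)^+\big]\Big\}.\tag{3}
$$

The function $G_i$ is nondecreasing and $\beta$-Lipschitz, with $G_i(0)=0$ and $G_i(1)=1$. Hence $G\in\mathcal P$. The width $w_i$ is nondecreasing.

**Algorithm 1.** Given $T$, $\beta$ and $H$, repeat the following steps until the horizon ends.

- *Step 1: Estimate.* Start a new minibatch, and compute (2) and (3) from all past sales.
- *Step 2: Plan.* Solve (1) for $G$.
- *Step 3: Execute.* In each period $t$, apply $\pi^G_t$ and record $w_{i,t}=w_i(Y_{i,t})$. End the minibatch as soon as, for some store $i$, the sum of $w_{i,t}^2$ over the minibatch is at least $H$.

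## 4. Regret Analysis of the Meta-Policy

Run $\pi^F$ alongside the learner on the same demands and shocks, and mark its variables with a star. Put $\delta_{i,t}=|Y_{i,t}-Y^*_{i,t}|$ and

$$\mathcal W=\mathbb E\sum_{i,t}w_{i,t}^2,\qquad\mathcal D=\mathbb E\sum_{i,t}\delta_{i,t}^2.$$

Let $\mathcal N$ be the expected number of minibatches after the first. Step 3 gives $\mathcal N\le\mathcal W/H$.

The proof is a cycle of three inequalities. The regret is bounded by $\mathcal W$. In turn, $\mathcal W$ is bounded by a polylogarithmic term plus an arbitrarily small multiple of $\mathcal D$. Finally, $\mathcal D$ is bounded by the regret.

### 4.1. Marginal Values, Stability and Exploration

Assumptions 1 and 3 hold throughout, and $B=\beta M$.

**Lemma 1 (Optimism).** *With probability at least $1-1/(nT)$, every minibatch satisfies $0\le F_i(v)-G_i(v)\le w_i(y)$ for all $i$ and all $0\le v\le y\le1$.*

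For an action $\zeta$ in period $t$ that yields stock $y$, define

$$\phi_i(D)=\mathbb I[D_i<y_i]\;\mathbb E_\omega\big[h_i+\lambda^G_{i,t+1}\big((y-D)^+,\Phi(\zeta,\omega)\big)\big].\tag{4}$$

**Lemma 2 (Marginal values).** *For each $G\in\mathcal P$, the function $V_t^G$ is convex and differentiable in $x$, and $\lambda^G_{i,t}\ge0$. Moreover:*

1. *Let $\zeta$ be safe at $s\in\mathcal S$, and put $A=Q^G_t(y,\zeta)-V^G_t(s)$. Then $\lambda^G_{i,t}(s)\ge\mathbb E_G\phi_i-\sqrt{2BA}$, with equality if $A=0$.*
2. *On $\mathcal S$, each $\lambda^G_{i,t}$ is $2B$-Lipschitz in each store stock $x_j$.*

**Lemma 3 (Near-optimal policies stock alike).** *Under Assumption 2:*

1. *$\mathcal D\le4\mathcal R(T)/\alpha$.*
2. *Start two copies of $\pi^F$ in any states of $\mathcal S$, in any periods $t,t'\le T-\ell+1$. Feed them the same demands and shocks for $\ell$ periods. Then their truncated stocks satisfy $\mathbb E\sum\|Y-Y'\|_2^2\le\Theta:=24H/\alpha$, where the sum is over these $\ell$ periods.*

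**Lemma 4 (Regret is quadratic in the widths).** *Under Assumption 2, $\mathcal R(T)\le C_1(\mathcal W+1)$, where $C_1=Cn^2M^4\beta^4\alpha^{-3}\ge1$.*

**Lemma 5 (The policy explores enough).** *Under Assumption 2, for every $\Lambda\ge\alpha^{-1/2}$,*

$$\mathcal W\le Cn\beta\Lambda(H+\iota)\ln^2T+23\,\mathcal D/\Lambda^2 .$$

### 4.2. The Main Theorems

The first theorem needs no lower bound on the densities.

**Theorem 1.** *Under Assumptions 1 and 3, Algorithm 1 satisfies*

$$\mathcal R(T)\le CnM\sqrt{\beta(H+\iota)\,T\ln T}.$$

The second theorem is our main result. It concerns the same algorithm with the same inputs.

**Theorem 2.** *Under Assumptions 1, 2 and 3, Algorithm 1 satisfies*

$$\mathcal R(T)\le C\,n^4M^6\beta^7\alpha^{-5}\,\big(H+\ln(4n\beta T)\big)\ln^2T .$$

*The expected number of dynamic programs it solves is at most $Cn^2M^2\beta^3\alpha^{-2}\,\iota\ln^2T$.*

## 5. Application I: Lost-Sales Distribution Trees with Lead Times

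### 5.1. Problem Formulation

The installations form a rooted tree whose leaves are the stores. The root buys from an outside source with ample stock. Every other node is supplied from its parent's stock on hand. A shipment into node $v$ takes $L_v\ge0$ periods and costs $c_v\ge0$ per unit.

Stock at an internal node $v$, or in transit from $v$, costs $h_v\ge0$ per period. These rates do not decrease toward the stores. There are no capacities and no disposal, $r=0$, and the system starts empty.

A single node gives the classical lost-sales model, a path gives a serial system, and a star gives a one-warehouse multi-store system. Let $L$ be the largest value of $\sum_v(L_v+1)$ along a path from the root to a store. Let $\bar b$ bound every $h_v$, every $b_i$, and the total shipping cost along each such path.

### 5.2. Regret Analysis

**Proposition 1.** *This system fits Section 2 and satisfies Assumption 3 with $H,M\le C\beta\bar b\,n^2L^2$.*

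Substituting these constants into Theorem 2 gives the following result.

**Theorem 3.** *Under Assumptions 1 and 2, the regret of Algorithm 1 against the optimal policy of the tree is at most $\mathrm{poly}(n,L,\bar b,\beta/\alpha)\ln^3T$.*

## 6. Application II: Capacitated Networks with Refusable Deliveries

### 6.1. Problem Formulation

Consider any system of Section 2 whose stores start empty and that meets two conditions.

**(R) Refusal.** For each $\zeta=(z,a)\in\mathcal K$ and $0\le q'\le q(\zeta)$, some action at $z$ delivers $q'$, has the same transition, and costs at most $c(\zeta)+r\|q(\zeta)-q'\|_1$. Here $r$ is also the terminal charge.

**(L) Recovery in $L$ periods.** One of the following holds for all $z,z'\in\mathcal Z$.

- (i) For every nonanticipative supply plan from $z'$, some nonanticipative plan from $z$ is in the same state after $L$ periods under the same shocks.
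- (ii) Some plan moves the supply state from $z$ to $z'$ in exactly $L$ periods.

Case (i) covers several suppliers with individual or shared order capacities and lead times at most $L$, since the second plan can copy the orders of the first. The lead times may be i.i.d. with a known law, and orders may cross. In that case $z$ lists the outstanding orders by age, and $\omega_t$ says which of them arrive. Case (ii) covers controllable capacitated assembly and distribution systems.

### 6.2. Regret Analysis

Let $\bar c=\max_{\mathcal K}c$, and let $\bar b$ bound $r$ and every $h_i$ and $b_i$.

**Proposition 2.** *Under (R) and (L), Assumption 3 holds with $M=15\beta\bar b$ and $H=L(\bar c+5n\bar b)+64n\beta\bar b^2$.*

Theorem 2 then gives the following result.

**Theorem 4.** *Under (R), (L) and Assumptions 1 and 2, the regret of Algorithm 1 is at most $\mathrm{poly}(n,\bar b,\beta/\alpha)\,\big(L(1+\bar c)+\ln T\big)\ln^2T$.*

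## 7. Conclusion and Future Directions

When the demand densities are bounded above and below, the optimal policy of a lost-sales network can be learned from sales with polylogarithmic regret, however complicated that policy is. Three limitations remain.

**The exact rate.** The lower bound is $\log T$ and our upper bound is $\log^3T$. We have not optimized the other constants.

**Computation.** The policy calls an exact solver for the known-demand problem, which in general takes time exponential in the lead time. Our results reduce learning to a few such calls, but do not make them cheap.

**Broader models.** We need independent demands across stores and a known law for the supply shocks. Constraints may involve the supply system but not the stores' stock on hand. The framework therefore does not contain the shared-storage and correlated-demand models that Lyu et al. (2024) solve at zero lead time.

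---

# Supplementary Materials

Write $\mathcal R=\mathcal R(T)$. Let $\mathcal F_t$ be generated by the demands and shocks before period $t$, and let $\mathbb E_t$ be the true conditional expectation given $\mathcal F_t$. By Assumption 3, the learner and the benchmark both stay in $\mathcal S$.

## EC.1. Proofs Omitted in Section 4

### EC.1.1. Proof of Lemma 1

Fix a store, drop its index, and fix $u\in\mathcal U$. Whether $Y_t\ge u$ is decided before $D_t$ is drawn. The recorded indicators are therefore an initial segment of an i.i.d. Bernoulli sequence with mean $F(u)$. By Hoeffding's inequality, $|\widehat F(u)-F(u)|\le\rho(u)$ for all stores, grid points and sample sizes, except with probability at most $6n\beta T^2e^{-2\iota}\le1/(nT)$.

On this event, every term in the maximum in (2) is at most $F(y)$, because $F$ is nondecreasing and $\beta$-Lipschitz with $F(1)=1$. So $G\le F$, and the cap $\beta y$ is inactive.

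Let $v\le y$, and let $u\in[0,1]$ have $N(u)>0$. Let $u'$ be the largest grid point not above $\min(u,v)$. Then

$$F(v)-G(v)\le2\rho(u')+\beta(v-u')\le2\rho(u)+\beta(y-u)^++1/T .$$

Since $1/T\le\rho(u)$ and $F-G\le1$, the claim follows. ∎

### EC.1.2. Proof of Lemma 2

We omit $G$ and use backward induction. The first assertions hold at $T+1$. If they hold at $t+1$, the function $(h+b)^\top x'+V_{t+1}(x',z')$ is convex and nondecreasing in $x'$. Hence $Q_t$ is jointly convex, and so is its partial minimum $V_t$. Demand has no atoms, so $Q_t$ is differentiable in $y$, with

$$b_i+\partial_iQ_t(y,\zeta)=\mathbb E_G\phi_i\ge0.\tag{EC.1}$$

If $\zeta$ is optimal at $(x,z)$, then $Q_t(\cdot+q(\zeta),\zeta)$ touches the convex function $V_t(\cdot,z)$ from above at $x$. So $V_t$ is differentiable there and has the same gradient. This completes the induction and proves the equality case of part 1.

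*Part 1.* Fix $\omega$ and the other stores' demands. For $v\le y_i$, let $\psi(v)$ be $\mathbb I[v>0]$ times the value of $h_i+\lambda_{i,t+1}$ when store $i$ has leftover $v$. This function is nondecreasing, and it takes values in $[0,M]$ because $\zeta$ is safe. For $\gamma\ge0$,

$$\int_0^1[\psi(y_i-u)-\psi(y_i-\gamma-u)]\,dG_i(u)\le\beta\Big(\int_{y_i-\gamma}^{y_i}\psi-\int_{y_i-\gamma-1}^{y_i-1}\psi\Big)\le B\gamma .$$

Thus $\partial_iQ_t(y,\zeta)-\partial_iQ_t(y-\gamma e_i,\zeta)\le B\gamma$. The action $\zeta$ remains feasible when $x$ changes, so integration gives

$$V_t(x-\gamma e_i,z)\le V_t(x,z)+A-\gamma\,\partial_iQ_t(y,\zeta)+B\gamma^2/2.\tag{EC.2}$$

By convexity, the left side is at least $V_t(x,z)-\gamma\,\partial_iV_t(x,z)$. Optimizing over $\gamma$ gives $\partial_iQ_t-\partial_iV_t\le\sqrt{2BA}$.

*Part 2.* The case $t=T+1$ is trivial. Otherwise write $V=V_t(\cdot,z)$, and take $(x,z),(x',z)\in\mathcal S$. Put $\Gamma=(\nabla V(x)-\nabla V(x'))^\top(x-x')$. Use (EC.2) with $A=0$, and bound its left side below by the tangent at $x'$. This gives

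$$\gamma\big(\partial_iV(x)-\partial_iV(x')\big)-B\gamma^2/2\le V(x)-V(x')-\nabla V(x')^\top(x-x')\le\Gamma .$$

Optimizing over $\gamma$ and exchanging $x$ and $x'$ yields $|\partial_iV(x)-\partial_iV(x')|^2\le2B\Gamma$ for every $i$. Now let $x-x'=\tau e_j$. Taking $i=j$ gives $\Gamma\le2B\tau^2$. Hence $|\partial_iV(x)-\partial_iV(x')|\le2B|\tau|$ for every $i$. ∎

### EC.1.3. Proof of Lemma 3

Consider two nonanticipative policies that start in $s$ and $s'$ and run for $\ell$ periods on the same demands and shocks. Let $J$ and $J'$ be their expected costs, including the terminal charge. Let $\bar V=V^F_{T-\ell+1}$ be the optimal $\ell$-period cost. We claim that

$$\frac\alpha8\,\mathbb E\sum_{t=1}^\ell\|Y_t-Y'_t\|_2^2\le\frac{J+J'}2-\bar V\Big(\frac{s+s'}2\Big).\tag{EC.3}$$

Start a third policy in $(s+s')/2$ and let it use $(\zeta_t+\zeta'_t)/2$. This is feasible because $\mathcal K$ is convex and $\Phi$ is affine. By induction, its leftover $\bar x$ satisfies

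$$\bar x_{t+1}\le\Big(\frac{y_t+y'_t}2-D_t\Big)^+\le\frac{x_{t+1}+x'_{t+1}}2 .$$

The total cost of any policy can be written as

$$\sum_{t=1}^\ell\big[c(\zeta_t)-b^\top q(\zeta_t)+h^\top x_{t+1}\big]+\sum_i(b_i+r)x_{i,\ell+1}-b^\top x_1 .$$

Since $h_i\ge1$, the third policy improves on the average of the first two by at least the sum, over stores and periods, of

$$\tfrac12(y-D)^++\tfrac12(y'-D)^+-\big(\tfrac{y+y'}2-D\big)^+ .$$

For $y\le y'$, this equals $\frac12\min(D-y,\,y'-D)^+$. By Assumption 2, its conditional mean is at least $\alpha(Y-Y')^2/8$. The third policy costs at least $\bar V((s+s')/2)$, which proves (EC.3).

For part 1, apply (EC.3) to the learner and the benchmark. The right side is $\mathcal R/2$.

For part 2, consider the copy that starts in $s$ in period $t$. It is optimal, so it costs no more than following $\pi^F_{T-\ell+1},\dots,\pi^F_T$ for $\ell$ periods and then continuing optimally. Both trajectories stay in $\mathcal S$, where $V^F_{t+\ell}-V^F_{T+1}$ varies by at most $2H$. Hence

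$$J\le\bar V(s)+2H\le\bar V\big((s+s')/2\big)+3H .$$

The same bound holds for $J'$, and (EC.3) finishes the proof. ∎

### EC.1.4. Proof of Lemma 4

In period $t$, let $G$ be the model in force, and put $\Delta_i=F_i-G_i$. Let $\phi_i$ and $\phi_i^*$ be the functions (4) for the learner's and the benchmark's actions, both computed with $G$.

Call $t$ *regular* if $G$ satisfies the conclusion of Lemma 1. This event belongs to $\mathcal F_t$. Put $\tilde w_{i,t}=w_{i,t}$ in regular periods and $\tilde w_{i,t}=1$ otherwise. Then $\mathbb E\sum_{i,t}\tilde w_{i,t}^2\le\mathcal W+1$.

**Step 1: Decomposition.** This step does not use Assumption 2. Define

$$A_t=Q^G_t(y^*_t,\zeta^*_t)-V^G_t(s^*_t)\ge0,\qquad\mathcal A=\mathbb E\sum_tA_t .$$

Let $\Psi_t$ be the result of applying $\mathbb E_F-\mathbb E_G$ to $(h+b)^\top x'+V^G_{t+1}(x',z')$ at the learner's action. Define $\Psi_t^*$ in the same way for the benchmark. Then

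$$
\begin{aligned}
\mathbb E_t[\mathrm{cost}_t+V^G_{t+1}(s_{t+1})]&=V^G_t(s_t)+\Psi_t,\\
\mathbb E_t[\mathrm{cost}^*_t+V^G_{t+1}(s^*_{t+1})]&=V^G_t(s^*_t)+A_t+\Psi^*_t .
\end{aligned}
$$

Subtract and sum over $t$. The differences $V^G_t(s_t)-V^G_t(s^*_t)$ telescope, up to an error of at most $2H$ at each change of model. Since $H\mathcal N\le\mathcal W$,

$$\mathcal R+\mathcal A\le\mathbb E\sum_t(\Psi_t-\Psi^*_t)+2\mathcal W.\tag{EC.4}$$

Replacing the marginals one at a time and integrating by parts gives

$$\Psi_t=\sum_i\int_0^1\Delta_i(u)\,\mathbb E^{(i)}[\phi_i\mid D_i=u]\,du,\tag{EC.5}$$

and likewise for $\Psi_t^*$. Here $\mathbb E^{(i)}$ draws $D_j$ from $F_j$ for $j<i$ and from $G_j$ for $j>i$. In particular, $|\Psi_t|,|\Psi_t^*|\le nM$.

**Step 2: Two one-period inequalities.** Define the gaps in marginal value before and after period $t$, both under the period-$t$ model:

$$p_{i,t}=\big(\lambda^G_{i,t}(s_t)-\lambda^G_{i,t}(s^*_t)\big)^+,\qquad\hat p_{i,t}=\big(\lambda^G_{i,t+1}(s_{t+1})-\lambda^G_{i,t+1}(s^*_{t+1})\big)^+ .$$

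Put $\kappa_t=2B\sum_j(2\tilde w_{j,t}+\beta\delta_{j,t})$ and $I_{i,t}=\mathbb I[D_{i,t}<y^*_{i,t}]$. We show that

$$\Psi_t-\Psi^*_t\le\alpha^{-1}\sum_i\tilde w_{i,t}\big(2\kappa_t+\mathbb E_t\hat p_{i,t}\big),\tag{EC.6}$$

$$p_{i,t}\le\sqrt{2BA_t}+2\kappa_t+\mathbb E_t[I_{i,t}\hat p_{i,t}].\tag{EC.7}$$

Both are trivial in irregular periods, where $\kappa_t\ge4nM$. So let $t$ be regular.

As a function of $D_j\in[0,1]$, the function $\phi_i$ is constant beyond $Y_{j,t}$ and has total variation at most $2B$. For $j=i$ this holds because $\phi_i$ is monotone with values in $[0,M]$. For $j\ne i$ it follows from Lemma 2. So exchanging $G_j$ and $F_j$ changes the mean of $\phi_i$ by at most $2B\tilde w_{j,t}$.

The function $\Delta_j$ is $\beta$-Lipschitz, so it is at most $\tilde w_{j,t}+\beta\delta_{j,t}$ on $[0,Y^*_{j,t}]$. The same argument then applies to $\phi_i^*$. We conclude:

(∗) *Exchanging any set of marginals between $G$ and $F$ changes the mean of $\phi_i-\phi^*_i$ by at most $\kappa_t$. This also holds when $D_i$ is held fixed.*

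Next, separate the event $y^*_{i,t}\le D_i<y_{i,t}$, whose probability is at most $\beta\delta_{i,t}$. This gives

$$\mathbb E_F(\phi_i-\phi^*_i)^+\le B\delta_{i,t}+\mathbb E_t[I_{i,t}\hat p_{i,t}]\le\kappa_t+\mathbb E_t[I_{i,t}\hat p_{i,t}].\tag{EC.8}$$

By Lemma 2, $p_{i,t}\le\sqrt{2BA_t}+(\mathbb E_G[\phi_i-\phi_i^*])^+$. Together with (∗) and (EC.8), this proves (EC.7).

For (EC.6), subtract the two versions of (EC.5). When $u\ge y_{i,t}$, the integrand is nonpositive, because $\phi_i=0$, $\phi_i^*\ge0$ and $\Delta_i\ge0$. This is where optimism is used. When $u<y_{i,t}$, we have $0\le\Delta_i(u)\le\tilde w_{i,t}$. By (∗), the integrand is then at most

$$\tilde w_{i,t}\big(\kappa_t+\mathbb E_F[(\phi_i-\phi^*_i)^+\mid D_i=u]\big).$$

Integrate, using $du\le\alpha^{-1}dF_i(u)$, and apply (EC.8). This proves (EC.6).

**Step 3: Stockouts contract the gaps.** Fix $i$ and drop it from $p$, $\hat p$ and $I$. Put $\xi_t=\sqrt{2BA_t}+2\kappa_t$. As a weight we use the *true* marginal value along the benchmark,

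$$m_t=h_i+\lambda^F_{i,t}(s^*_t)\in[1,M].$$

Lemma 2 with $G=F$ gives $\mathbb E_t[I_tm_{t+1}]=m_t-h_i\le m_t-1$. The Cauchy–Schwarz inequality applied to (EC.7) yields

$$p_t^2\le\Big(\tfrac12+\mathbb E_t[I_tm_{t+1}]\Big)\Big(2\xi_t^2+\mathbb E_t\frac{\hat p_t^2}{m_{t+1}}\Big),$$

and therefore

$$\frac{p_t^2}{m_t-\frac12}\le2\xi_t^2+\mathbb E_t\frac{\hat p_t^2}{m_{t+1}} .$$

We have $\hat p_T=0$ and $\hat p_t\le M$. Also $\hat p_t=p_{t+1}$ unless a new minibatch starts in period $t+1$. Sum over $t$, and use $(m-\frac12)^{-1}-m^{-1}\ge1/(2M^2)$ for $m\in[1,M]$. This gives $\mathbb E\sum p_t^2\le4M^2\,\mathbb E\sum\xi_t^2+2M^4\mathcal N$. Hence

$$\mathbb E\sum_t\hat p_{i,t}^2\le4M^2\,\mathbb E\sum_t\xi_t^2+3M^4\mathcal N.\tag{EC.9}$$

**Step 4: Conclusion.** By Lemma 3,

$$\mathbb E\sum_t\kappa_t^2\le32nB^2\big(\mathcal W+1+\beta^2\mathcal R/\alpha\big).$$

Also $\xi_t^2\le4BA_t+8\kappa_t^2$ and $\mathcal N\le\mathcal W$. With (EC.9), these bounds give

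$$\mathbb E\sum_{i,t}(2\kappa_t+\hat p_{i,t})^2\le Cn^2M^4\beta^4\alpha^{-1}(\mathcal R+\mathcal A+\mathcal W+1).$$

Insert (EC.6) into (EC.4) and apply Cauchy–Schwarz. With $C_0=Cn^2M^4\beta^4\alpha^{-3}$,

$$
\begin{aligned}
\mathcal R+\mathcal A&\le\sqrt{C_0(\mathcal W+1)(\mathcal R+\mathcal A+\mathcal W+1)}+2\mathcal W\\
&\le\tfrac12(\mathcal R+\mathcal A)+\tfrac12(C_0+5)(\mathcal W+1).
\end{aligned}
$$

The lemma follows with $C_1=C_0+5$. ∎

### EC.1.5. Proof of Lemma 5

Fix a store and drop its index. For $\varepsilon\in(0,1]$, call period $t$ *uncertain* if $w_t>\varepsilon$. Let $\nu(\varepsilon)$ be the number of uncertain periods. Then

$$\sum_tw_t^2=\int_0^12\varepsilon\,\nu(\varepsilon)\,d\varepsilon.\tag{EC.10}$$

**Step 1: Counting uncertain periods.** This step does not use Assumption 2. Put $N_\varepsilon=\lceil36\iota/\varepsilon^2\rceil$ and $\Xi=37\iota+H+1$. Let $\sigma(v)$ be the period in which $Y_t\ge v$ occurs for the $N_\varepsilon$-th time, or $T$ if there is no such period.

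Within one minibatch, the sum of $w_t^2$ is at most $H+1$. So a minibatch contains at most $(H+1)/\varepsilon^2$ uncertain periods. If a minibatch starts with $N(u)\ge N_\varepsilon$, then (3) gives $w(y)\le\varepsilon$ for all $y\le u+\varepsilon/(2\beta)$. Two facts follow.

- **(a)** At most $(H+1)/\varepsilon^2$ uncertain periods $t>\sigma(v)$ have $Y_t\le v$. Indeed, they all lie in the minibatch that contains $\sigma(v)$.
- **(b)** At most $\Xi/\varepsilon^2$ uncertain periods have $Y_t$ in a given interval of length $\varepsilon/(2\beta)$. Indeed, fewer than $N_\varepsilon$ visits to the interval precede the last minibatch that contains such a period.

**Step 2: The benchmark visits levels at a steady rate.** Let $\varphi:[0,1]\to[0,1]$ be 1-Lipschitz. Define

$$f(\ell)=\mathbb E\sum_{t=1}^\ell\varphi(Y^*_t)^2,\qquad\ell(\varphi)=\min\{\ell\le T:\ f(\ell)\ge4\Theta\},$$

with $\min\emptyset=\infty$. Let $0\le\sigma'\le\sigma\le T$ be stopping times, in the sense that $\{\sigma\le t\}\in\mathcal F_{t+1}$ and likewise for $\sigma'$. Put

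$$\Sigma(\varphi)=\mathbb E\sum_{t=\sigma'+1}^{\sigma}\varphi(Y^*_t)^2 .$$

If $\ell(\varphi)=\infty$, then $\Sigma(\varphi)\le f(T)\le4\Theta$.

Suppose instead that $\ell=\ell(\varphi)$ is finite. Then $4\Theta\le f(\ell)\le5\Theta$, since $\Theta\ge1$. Take any block of $\ell$ consecutive periods and condition on its past. By part 2 of Lemma 3 and Minkowski's inequality, the square root of the conditional mean of $\sum\varphi(Y_t^*)^2$ over the block is within $\sqrt\Theta$ of $\sqrt{f(\ell)}$. So this conditional mean lies in $[\Theta,11\Theta]$. The upper bound also holds for a block cut short by the horizon.

Divide the periods after $\sigma'$ into consecutive blocks of length $\ell$. Exactly $\lceil(\sigma-\sigma')/\ell\rceil$ of them start by time $\sigma$, and whether a block does so is known at its start. At most one of these blocks is cut short. The part of the last block beyond $\sigma$ contributes at most $11\Theta$ in expectation. Therefore

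$$\frac\Theta\ell\,\mathbb E[\sigma-\sigma']-12\Theta\le\Sigma(\varphi)\le\frac{11\Theta}\ell\,\mathbb E[\sigma-\sigma']+11\Theta .$$

Using the upper bound for one function and the lower bound for another gives

$$\ell(\varphi')\le2\ell(\varphi)<\infty\quad\Longrightarrow\quad\Sigma(\varphi)\le22\,\Sigma(\varphi')+275\,\Theta.\tag{EC.11}$$

**Step 3: Transfer to the learner.** Put $\theta=\Lambda\varepsilon$, and for $k=0,1,2,\dots$ let

$$\varphi_k(y)=\min\{\theta,(y-k\theta)^+\}.$$

The numbers $\ell(\varphi_k)$ are nondecreasing in $k$ and eventually infinite. Split the indices $k$ into maximal runs on which $\lfloor\log_2\ell(\varphi_k)\rfloor$ is constant. There are $P\le\log_2T+2$ runs, and $\ell(\varphi_k)=\infty$ on the last one. Let $0=k_1<\dots<k_P$ be their first indices. Define

$$\sigma_0=0,\qquad\sigma_g=\sigma\big((k_{g+1}-2)\theta\big)\quad(1\le g<P),\qquad\sigma_P=T .$$

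These are nondecreasing stopping times. Fix $g$, and define $\Sigma$ using the interval $(\sigma_{g-1},\sigma_g]$. Let $X_g$ be the expected number of periods in this interval with $\delta_t>\theta$. The uncertain periods in the interval are of three kinds.

1. Those with $Y_t\le(k_g-2)\theta$. By (a), there are at most $(H+1)/\varepsilon^2$ of them.
2. Those with $|Y_t-k_g\theta|<2\theta$. By (b), there are at most $9\beta\Lambda\Xi/\varepsilon^2$ of them.
3. Those with $Y_t\ge(k_g+2)\theta$. Each has $\delta_t>\theta$ or $\varphi_{k_g}(Y^*_t)=\theta$. Their expected number is at most $X_g+\theta^{-2}\Sigma(\varphi_{k_g})$.

If $g=P$, then $\Sigma(\varphi_{k_g})\le4\Theta$. If $g<P$, put $k'=k_{g+1}-1$, which lies in the same run as $k_g$. Whenever $\varphi_{k'}(Y^*_t)>0$, either $\delta_t>\theta$ or $Y_t\ge(k'-1)\theta$. The latter happens at most $N_\varepsilon$ times up to $\sigma_g$. So $\Sigma(\varphi_{k'})\le\theta^2(N_\varepsilon+X_g)$, and (EC.11) gives

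$$\theta^{-2}\Sigma(\varphi_{k_g})\le22(N_\varepsilon+X_g)+275\,\Theta/\theta^2 .$$

Since $\Lambda^2\ge1/\alpha$, we have $\Theta/\theta^2\le24H/\varepsilon^2$. The time intervals are disjoint, so summing over $g$ gives

$$\mathbb E\,\nu(\varepsilon)\le C\beta\Lambda\Xi\,\varepsilon^{-2}\ln T+23\,\mathbb E\,\#\{t:\ \delta_t>\Lambda\varepsilon\}.$$

In (EC.10), use this bound for $\varepsilon\ge1/T$ and the bound $\nu(\varepsilon)\le T$ otherwise. Since $\int_0^\infty2\varepsilon\,\mathbb I[\delta>\Lambda\varepsilon]\,d\varepsilon=\delta^2/\Lambda^2$,

$$\mathbb E\sum_tw_t^2\le1+C\beta\Lambda\Xi\ln^2T+23\Lambda^{-2}\,\mathbb E\sum_t\delta_t^2 .$$

Summing over the stores proves the lemma. ∎

### EC.1.6. Proof of Theorem 1

In a regular period, (EC.5) gives $\Psi_t^*\ge0$ and

$$\Psi_t\le M\sum_i\int_0^{Y_{i,t}}w_i(u)\,du,$$

where $w_i$ is the width function in force. Irregular periods add at most $2M$ to (EC.4).

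Fix $i$ and $u$. Suppose that $Y_{i,t}\ge u$ occurs $N$ times before a minibatch and $N'\ge1$ times within it. Since $w_i$ is nondecreasing, Step 3 of the algorithm and (3) give

$$N'w_i(u)^2\le\min\{H+1,\ 9\iota N'/N\}\le C\,\Xi\ln\frac{N+N'+1}{N+1}.$$

The last inequality is checked separately for $N'\le N$ and $N'>N$. The logarithms telescope over the minibatches. By Cauchy–Schwarz, the sum of $w_i(u)$ over all periods with $Y_{i,t}\ge u$ is at most $C\sqrt{\Xi T\ln T}$. Integrating over $u$ gives

$$\mathbb E\sum_t(\Psi_t-\Psi^*_t)\le CnM\sqrt{\Xi T\ln T}.$$

Fact (b) of Section EC.1.5 gives $\nu(\varepsilon)\le\min\{T,3\beta\Xi/\varepsilon^3\}\le\sqrt{3\beta\Xi T/\varepsilon^3}$. By (EC.10), $\mathcal W\le4n\sqrt{3\beta\Xi T}$. Substitute both bounds into (EC.4). ∎

### EC.1.7. Proof of Theorem 2

Lemmas 3 and 4 give $\mathcal D\le4C_1(\mathcal W+1)/\alpha$. Apply Lemma 5 with $\Lambda^2=184\,C_1/\alpha$ to obtain

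$$\mathcal W\le Cn\beta\Lambda(H+\iota)\ln^2T+\tfrac12(\mathcal W+1).$$

Since $\mathcal W$ is finite and $\Lambda\le CnM^2\beta^2\alpha^{-2}$,

$$\mathcal W+1\le Cn^2M^2\beta^3\alpha^{-2}(H+\iota)\ln^2T .$$

Lemma 4 now gives the regret bound. The inequality $\mathcal N\le\mathcal W/H$ gives the bound on the number of dynamic programs. ∎

## EC.2. Proof Omitted in Section 5

Every $G_i$ has mean at least $1/(2\beta)$. By Wald's identity, we have the following fact, which is also used in Section EC.3.

**(W)** The expected time until a store's cumulative demand reaches $x$ is at most $2\beta(x+1)$.

**Proof of Proposition 1.** Let $n_v$ be the number of stores at or below node $v$. Define recursively

$$U_v=(L_v+1)n_v+\sum_{v'\text{ child of }v}U_{v'} .$$

The value $U$ at the root is at most $nL$. The *echelon position* of $v$ is the stock in transit to $v$, at $v$, or anywhere below $v$. Let $\mathcal S$ be the set of states in which each echelon position is at most $U_v$. This set is convex, contains the empty state $o$, and is closed under lowering store stocks.

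*Safe optimal actions.* Start any policy in $\mathcal S$ in period $t_0$. Let $O_v(t)$ be the initial echelon position of $v$ plus its shipments received or ordered in periods $t_0,\dots,t$, counted when ordered. For $t<t_0$, define $O_v(t)$ from the initial pipeline, so that $O_v(t-L_v)$ is always the total amount that has reached $v$ by period $t$. Let $S_v(t)$ be the sales at or below $v$ in periods $t_0,\dots,t-1$.

A plan is feasible exactly when each $O_v$ is nondecreasing and $\sum_{v'}O_{v'}(t)\le O_v(t-L_v)$ at every internal node, where $v'$ runs over the children of $v$. Define a new nonanticipative plan by

$$O'_v(t)=\min\{O_v(t),\ S_v(t)+U_v\}\qquad(t\ge t_0),$$

leaving the initial pipeline unchanged. Each $O'_v$ is nondecreasing, and $\sum_{v'}O'_{v'}(t)\le O_v(t-L_v)$. A store sells at most one unit per period, so for $t-L_v\ge t_0$ we also have

$$\sum_{v'}O'_{v'}(t)\le S_v(t)+\sum_{v'}U_{v'}\le S_v(t-L_v)+U_v .$$

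Hence the new plan is feasible. At store $i$ we have $U_i=L_i+1$, so the new stock $O'_i(t-L_i)-S_i(t)$ lies between $\min(y_{i,t},1)$ and $y_{i,t}$. By induction, the sales are unchanged.

The holding cost of period $t$ is

$$\sum_v\big(h_v-h_{\mathrm{parent}(v)}\big)\big(O_v(t-L_v)-S_v(t+1)\big),$$

where the outside source has rate zero. Neither this cost nor the total shipping cost increases.

Thus it is optimal to keep every echelon position at most $U_v$ after ordering, and such actions are safe. In particular, we may cap the total upstream stock at $U$ without changing the optimal cost on $\mathcal S$. With this cap, $\mathcal K$ is a polytope, and $c$, $q$ and $\Phi$ are affine.

*Value differences.* Fix $G$, and let $s$ be any state with total stock at most $U+1$.

From $o$, imitate the optimal policy for $s$, but omit every movement of a unit of the initial stock. All stocks and shipments become smaller, and total sales fall by at most $U+1$. Hence $V_t(o)\le V_t(s)+\bar b(U+1)$.

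From $s$, buy nothing, send all stock to the stores, wait until the system is empty, and then act optimally. By (W), the expected waiting time is at most $L+2\beta(U+1+n)\le C\beta nL$. Each waiting period costs at most $\bar b(U+1)$, and so does all the shipping together. Also $V_{t+1}(o)\le V_t(o)+n\bar b$, because the last period of any policy costs at least $-n\bar b$. Hence $V_t(s)\le V_t(o)+C\beta\bar b\,n^2L^2$.

These two inequalities give the bound on $H$. For $s=(x,z)\in\mathcal S$, convexity gives $\partial_iV_t(s)\le V_t(x+e_i,z)-V_t(x,z)$, and the bound on $M$ follows. ∎

## EC.3. Proof Omitted in Section 6

**Proof of Proposition 2.** Put $U_i=\lceil(b_i+r)/h_i\rceil+1$, so that $U_i\le h_iU_i\le4\bar b$. Let $\mathcal S=\prod_i[0,U_i]\times\mathcal Z$, and fix $G$.

*Safe optimal actions.* If $y_i\ge k$ for an integer $k\ge1$, then store $i$ almost surely does not run out, and it keeps at least $k-1$ units. Induction on $k$ in (EC.1), with $\lambda_{i,T+1}=b_i+r$, gives

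$$b_i+\partial_iQ_t(y,\zeta)\ge\min\{kh_i,\ b_i+r+h_i\}.$$

So $\partial_iQ_t>r$ whenever $y_i\ge U_i$. By (R), an action with $y_i>U_i\ge x_i$ is strictly improved by refusing part of the delivery. Every optimal action on $\mathcal S$ is therefore safe.

*The constant $M$.* Add $\gamma\le1$ units to store $i$ in a state of $\mathcal S$. Follow the optimal plan for the original state, but refuse deliveries to store $i$ until the surplus is gone. Each surplus unit incurs the charge $r$ at most once, and selling it only lowers the cost.

While the surplus lasts, the store has accepted nothing and has not run out. By (W), it is therefore held for at most $2\beta(U_i+2)$ periods in expectation. Hence $\partial_iV_t\le r+2\beta h_i(U_i+2)$, and

$$h_i+\lambda_{i,t}\le3\bar b+12\beta\bar b\le M .$$

Consequently, two states of $\mathcal S$ with the same supply state differ in value by at most $M\sum_iU_i\le60n\beta\bar b^2$.

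*The constant $H$.* Let $s,s'\in\mathcal S$. From $s$, follow the plan in (L) for $L$ periods and refuse all deliveries. Each of these periods costs at most $\bar c+4n\bar b$. Under any policy, a period costs at least $-n\bar b$. The terminal charge on $\mathcal S$ lies in $[0,4n\bar b^2]$. If the horizon ends within these $L$ periods, these facts already give $V_t(s)-V_t(s')\le H$.

Otherwise, in case (i), merge with the optimal trajectory from $s'$. After $L$ periods the two systems have the same supply state, so

$$V_t(s)\le V_t(s')+L(\bar c+5n\bar b)+60n\beta\bar b^2 .$$

In case (ii), move to the supply state of $s'$. This gives

$$V_t(s)\le L(\bar c+4n\bar b)+60n\beta\bar b^2+V_{t+L}(s').$$

Dropping the last $L$ periods of the optimal policy for $s'$ shows that $V_{t+L}(s')\le V_t(s')+Ln\bar b+4n\bar b^2$. In both cases, $V_t(s)-V_t(s')\le H$. ∎
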